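\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\QM}{\mathrm{QM}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\p}{\medskip\noindent}

\title{Special actions on quasi-median graphs:\\ controlling the graph product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genevois proved that a group acting specially on a quasi-median graph $X$ with finitely many orbits of vertices is a virtual retract in a graph product. We show that, after passing to a finite-index subgroup, the graph defining this graph product can be made to look locally like the crossing graph of $X$: given $n$, each of its induced subgraphs with at most $n$ vertices occurs in the crossing graph. This requires finitely many orbits of hyperplanes. Without that assumption the statement fails, but the graph product can still be given the smallest possible dimension. As an application, a group acting geometrically on a CAT(0) cube complex whose links have no induced squares virtually embeds as a quasiconvex subgroup in a hyperbolic right-angled Coxeter group.
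\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
The theory of special cube complexes, due to Haglund and Wise \cite{HW08}, turns a condition on hyperplanes into an embedding in a right-angled Artin or Coxeter group. Genevois \cite{Gen20} extended it to quasi-median graphs and graph products. He calls a faithful action on a quasi-median graph \emph{special} when:
\begin{itemize}
\item no hyperplane is transverse or tangent to one of its translates;
\item if two hyperplanes are transverse, then no translates of them are tangent;
\item for each hyperplane $J$, the permutation group $\mathfrak S(J)$ induced by $\stab(J)$ on the sectors of $J$ acts freely.
\end{itemize}

\begin{thm}[\cite{Gen20}]\label{thm:Gen}
If $G$ acts specially on a quasi-median graph $X$ with finitely many orbits of vertices, then $G$ is a virtual retract in a graph product whose vertex-groups are finite extensions of clique-stabilisers.
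\end{thm}

\noindent
Let $\Delta X$ denote the \emph{crossing graph} of $X$, whose vertices are the hyperplanes and whose edges are the transverse pairs. Its clique number is the \emph{cubical dimension} $\dim X$. The graph product in Theorem~\ref{thm:Gen} is taken over the quotient $\Delta X/G$, in which two orbits are adjacent when they contain a transverse pair.

\p
This quotient may have little in common with $\Delta X$. For instance, take $k$ long strips of squares. Glue any two of them along one square so that their cores cross, using squares which are far apart in each strip. The result is a compact special complex of dimension two, for which Theorem~\ref{thm:Gen} produces a graph product of dimension at least $k$. Likewise, the quotient may contain induced squares when $\Delta X$ has none, and then hyperbolicity is lost.

\p
The purpose of this article is to show that all such local defects disappear in a subgroup of finite index.

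\begin{definition}
A morphism of graphs $f:A\to B$ has the \emph{$n$-lifting property} if, for every subgraph $B_0\subset B$ with at most $n$ vertices, there is a morphism $s:B_0\to A$ with $f\circ s=\mathrm{Id}$.
\end{definition}

\noindent
In that case, every induced subgraph of $B$ with at most $n$ vertices is isomorphic to an induced subgraph of $A$. Our main result is the following.

\begin{thm}\label{thm:Main}
Let $G$ act specially on a quasi-median graph $X$ with finitely many orbits of vertices and of hyperplanes. For every $n\geq 1$, there is a normal subgroup $H\leq G$ of finite index such that:
\begin{itemize}
\item the quotient map $\Delta X\to\Psi:=\Delta X/H$ has the $n$-lifting property;
\item $H$ embeds as a virtual retract in a graph product $\Psi\mathcal H$, each of whose vertex-groups is the direct product of a clique-stabiliser of $H$ with a finite cyclic group;
\item $X$ embeds $H$-equivariantly as a gated subgraph in the quasi-median graph of $\Psi\mathcal H$.
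\end{itemize}
\end{thm}

\noindent
The assumption on hyperplanes is automatic when $G$ is finitely generated. Indeed, $X$ then has a connected spanning subgraph with finitely many orbits of edges, and every hyperplane crosses it. In general the assumption cannot be removed, and $H$ has to depend on $n$; see Section~\ref{section:Examples}. The dimension, however, can be controlled under exactly the hypotheses of Theorem~\ref{thm:Gen}.

\begin{thm}\label{thm:Dim}
Let $G$ act specially on a quasi-median graph $X$ with $r<\infty$ orbits of vertices. Then $G$ has a normal subgroup $H$, of index bounded in terms of $r$ alone, such that $\Delta X/H$ has clique number $\dim X$. In particular, $H$ is a virtual retract in a graph product of finite extensions of clique-stabilisers over a graph with clique number $\dim X$.
\end{thm}

\noindent
The value $\dim X$ is optimal: if $X$ is a gated subgraph of the quasi-median graph of any graph product, then pairwise transverse hyperplanes of $X$ have pairwise adjacent labels.

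\paragraph{A word about the proofs.}
Theorem~\ref{thm:Dim} is elementary. Its proof combines the canonical completion of \cite{HW08} with a Helly property for cosets of retracts, of the kind used in \cite{JS,Otto}.

\p
Theorem~\ref{thm:Main} is harder, already for $n=4$, because $\Delta X$ usually contains infinitely many orbits of paths of a given length. Shepherd's separability theorem for products of convex-cocompact subgroups \cite{She24} deals with finitely many configurations at a time. The covers with connected intersections built in \cite{HW12,She23} are also close in spirit. For subgraphs of a finite graph, a uniform statement of the kind we need is a theorem of Otto \cite{Otto}; see also \cite{ABO}.

\p
We reduce to Otto's theorem by collapsing the orbits of hyperplanes one at a time. At each step, the fibres of the collapse are trees. A theorem of Huang and Wise \cite{HuW} provides compatible finite quotients of these trees, and Otto's theorem removes their short cycles of subgraphs. We then show that the quotient is a CAT(0) cube complex to which the same step applies, and that its small configurations of hyperplanes lift. The idea of dividing a cube complex by deep subgroups of cell-stabilisers comes from Groves and Manning \cite{GM}. Compatibility is ensured by extending partial isomorphisms to symmetries of a larger graph, as in \cite{Hru}.

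\paragraph{Applications.}
For cube complexes, the two theorems have the following consequences.

\begin{cor}\label{cor:RAAG}
A compact virtually special cube complex of dimension $d$ has a finite cover which admits a local isometry to a Salvetti complex of dimension $d$.
\end{cor}

\begin{cor}\label{cor:RACG}
A group virtually embeds as a quasiconvex subgroup in a hyperbolic right-angled Coxeter group if and only if it virtually acts geometrically on a CAT(0) cube complex whose vertex-links contain no induced square. The embedding can then be chosen to be a virtual retract.
\end{cor}

\noindent
We do not decide whether every cubulated hyperbolic group satisfies these conditions; see Question~\ref{question}.

\section{Preliminary}

\paragraph{Quasi-median graphs and graph products.}
Our terminology is that of \cite{Gen20}. We write $\QM(\Gamma,\mathcal G)$ for the Cayley graph of a graph product $\Gamma\mathcal G$ with respect to the union of its vertex-groups $G_u$, and $\langle\Lambda\rangle$ for the subgroup generated by the $G_u$ with $u\in\Lambda$. Here is the precise form of Theorem~\ref{thm:Gen}.

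\begin{thm}[{\cite[Theorems 1.5, 1.6 and Corollary 3.21]{Gen20}}]\label{thm:GenPrecise}
Let $G$ act specially on a quasi-median graph $X$ with finitely many orbits of vertices, and set $\Gamma=\Delta X/G$. For every hyperplane $J$, the group $\mathfrak S(J)$ has finitely many orbits of sectors, say $k_J$, and contains a clique-stabiliser with finite index. Label the orbit of $J$ by $\mathfrak S(J)\times\mathbb Z/k_J\mathbb Z$. Then $G$ embeds as a virtual retract in the resulting graph product $\Gamma\mathcal G$, and $X$ embeds equivariantly as a gated subgraph of $\QM(\Gamma,\mathcal G)$.
\end{thm}

\noindent
In this situation we identify $G$ and $X$ with their images, and assume that $1\in X$. Say that $u\in V(\Gamma)$ is \emph{available} at $x\in X$ if $xG_u\subset X$. In that case, let $J(x,u)$ be the hyperplane containing this clique. The following facts come from the gatedness of $X$ and from \cite[Section 8.1]{Gen17}.
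\begin{itemize}
\item Every edge of $X$ lies in such a clique. If the vertices of a complete subgraph $\Lambda\subset\Gamma$ are available at $x$, then $x\langle\Lambda\rangle\subset X$.
\item $J(x,u)=J(y,u)$ if and only if $x^{-1}y\in\langle\st(u)\rangle$. The transverse pairs of hyperplanes of $X$ are the pairs $J(x,u),J(x,v)$ with $u$ and $v$ adjacent.
\item The stabiliser of $J(x,u)$ in $\Gamma\mathcal G$ is $x(G_u\times\langle\link(u)\rangle)x^{-1}$. The first factor permutes the sectors simply transitively, and the second preserves each of them.
\end{itemize}

\paragraph{Cube complexes.}
We use three standard facts about a CAT(0) cube complex. Its convex subcomplexes have the Helly property. Two transverse hyperplanes which cross a convex subcomplex cross each other inside it. A local isometry to it from a connected nonpositively curved cube complex is an embedding with convex image.

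\p
Paths are edge-paths, and may backtrack. A \emph{rectangle} in a cube complex is a map from a grid $[0,r]\times[0,s]$ sending edges to edges and squares to squares. Two paths with the same origin \emph{span a rectangle} if they are adjacent sides of one. Two paths are \emph{parallel} if they are opposite sides of one. In a CAT(0) cube complex, a rectangle is determined by two adjacent sides, and lies in every convex subcomplex containing them.

\paragraph{Acyclic covers of graphs.}
Given a covering of graphs $\widehat\Xi\to\Xi$, a \emph{sheet} is a connected component of the preimage of a subgraph of $\Xi$.

\begin{thm}[{\cite[Theorem 9.4]{Otto}}]\label{thm:Otto}
For every finite connected simplicial graph $\Xi$ and every $m\geq3$, there is a finite connected regular cover $\widehat\Xi\to\Xi$ such that:
\begin{itemize}
\item[(i)] the set of closed paths which lift to closed paths is $\mathrm{Aut}(\Xi)$-invariant;
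\item[(ii)] a non-empty intersection of two sheets is a sheet;
\item[(iii)] if $3\leq\ell\leq m$ and $(S_j)_{j\in\mathbb Z/\ell\mathbb Z}$ are sheets with $S_j\cap S_{j+1}\neq\emptyset$ for all $j$, then $S_{j-1}\cap S_j\cap S_{j+1}\neq\emptyset$ for some $j$.
\end{itemize}
\end{thm}

\noindent
Otto states this as the existence of a finite, fully symmetric, $m$-acyclic groupoid generated by the oriented edges of $\Xi$. Our cover is a component of its Cayley graph, and the sheets are the cosets of the subgroupoids generated by sets of edges. The absence of coset cycles of length $2$ gives (ii), and the absence of coset cycles of length $\ell$ gives (iii). By (ii), (iii) and induction, sheets have the Helly property.

\paragraph{Stature.}
We need the following special case of a theorem of Huang and Wise.

\begin{thm}[{\cite[Theorem 1.3]{HuW}}]\label{thm:HuW}
Let a group $A$ act cocompactly and without inversions on a tree, with finitely generated virtually free vertex- and edge-stabilisers. Suppose that, for every vertex $v$, the infinite pointwise stabilisers of subtrees containing $v$ form finitely many conjugacy classes in $\stab(v)$. Then $A$ is residually finite and its edge-stabilisers are separable.
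\end{thm}

\paragraph{Quotients of cube complexes.}
The next lemma is a standard use of complexes of groups; compare \cite{GM}.

\begin{lemma}\label{lem:Fill}
Let $G$ act cocompactly on a CAT(0) cube complex $X$, so that the stabiliser of each cube fixes it pointwise. For each vertex $v$, let $L_v\leq\stab(v)$ be a subgroup. Assume that:
\begin{itemize}
\item $gL_vg^{-1}=L_{gv}$ for all $g$ and $v$;
\item $L_v\cap\stab(e)=L_w\cap\stab(e)$ for every edge $e$ with endpoints $v,w$;
\item each $\link(v)/L_v$ is a flag simplicial complex.
\end{itemize}
Let $N$ be generated by the $L_v$. Then $N\cap\stab(v)=L_v$ for all $v$, and $X/N$ is a CAT(0) cube complex whose links are the $\link(v)/L_v$.
\end{lemma}

\begin{proof}
For a cube $\sigma$, set $L_\sigma=L_v\cap\stab(\sigma)$, where $v$ is any vertex of $\sigma$. This is a normal subgroup of $\stab(\sigma)$ which does not depend on $v$, and $L_\sigma=L_\tau\cap\stab(\sigma)$ for every face $\tau$ of $\sigma$. So, in the complex of groups of the action, we may replace each local group $\stab(\sigma)$ with $\stab(\sigma)/L_\sigma$. The links of the new local developments are the $\link(v)/L_v$ and links of simplices in them, so they are flag. Hence the new complex of groups is nonpositively curved, and therefore developable \cite[Theorem III.$\mathcal C$.4.17]{BH}. The original one has fundamental group $G$. Comparing presentations \cite[Theorem III.$\mathcal C$.3.7]{BH} shows that the new one has fundamental group $G/N$, with universal development $X/N$. Thus $\stab(v)/L_v$ embeds in $G/N$, and $X/N$ is simply connected with the required links.
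\end{proof}

\section{Lifting subgraphs to the crossing graph}

\subsection{Warm up: complete subgraphs}\label{section:Warm}

\begin{proof}[Proof of Theorem~\ref{thm:Dim}]
Embed $G$ in $\Gamma\mathcal G$ by Theorem~\ref{thm:GenPrecise}. Let $\Omega=\{Gx\mid x\in X\}$, a set with $r$ elements, and let $\Omega_u\subset\Omega$ consist of the cosets $Gx$ such that $u$ is available at $x$. Make $G_u$ act on $\Omega_u$ by right multiplication, and trivially on $\Omega\setminus\Omega_u$. If $u$ and $v$ are adjacent, then $G_u$ preserves $\Omega_v$ and $G_v$ preserves $\Omega_u$, so the two actions commute. We obtain a right action $\alpha$ of $\Gamma\mathcal G$ on $\Omega$. Following a path in $X$ from $1$ to $x$ shows that $\alpha(x)$ sends the coset $G$ to $Gx$, for every $x\in X$.

\p
For each set $\mathcal A$ of subsets of $\Omega$, let $\pi_{\mathcal A}$ be the endomorphism of $\Gamma\mathcal G$ which is the identity on $G_u$ if $G_u$ preserves every member of $\mathcal A$, and which kills $G_u$ otherwise. Then $\pi_\emptyset=\mathrm{Id}$ and $\pi_{\mathcal A}\pi_{\mathcal B}=\pi_{\mathcal A\cup\mathcal B}$. The normal subgroup
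$$M=\bigcap_{\mathcal A}\ker(\alpha\circ\pi_{\mathcal A})$$
has index bounded in terms of $r$, and each $\pi_{\mathcal A}$ maps it into itself. So $\alpha$ and the $\pi_{\mathcal A}$ descend to $Q=\Gamma\mathcal G/M$. Set $Q_{\mathcal A}=\pi_{\mathcal A}(Q)$ and $H=G\cap M$.

\begin{claim}
Pairwise intersecting cosets $q_1Q_{\mathcal A_1},\dots,q_kQ_{\mathcal A_k}$ have a common point.
\end{claim}

\noindent
We may assume that $q_1=1$, and then that every $q_j$ lies in $Q_{\mathcal A_1}$. For $j\geq2$, the image of $q_jQ_{\mathcal A_j}$ under $\pi_{\mathcal A_1}$ is $q_jQ_{\mathcal A_1\cup\mathcal A_j}$, which is contained in $Q_{\mathcal A_1}\cap q_jQ_{\mathcal A_j}$. These $k-1$ images pairwise intersect, so the claim follows by induction.

\p
Now let $J(x_1,u_1),\dots,J(x_k,u_k)$ be hyperplanes whose $H$-orbits are pairwise adjacent in $\Delta X/H$. Then the $u_j$ are pairwise adjacent in $\Gamma$. Set $\mathcal A_j=\{\Omega_{u_j}\}$. Since $\langle\st(u_j)\rangle$ preserves $\Omega_{u_j}$, the carrier of any $H$-translate of $J(x_j,u_j)$ maps into the coset $x_jQ_{\mathcal A_j}$ of $Q$. These cosets therefore pairwise intersect, and have a common point $q$. The permutation $\alpha(q)$ sends the coset $G$ into every $\Omega_{u_j}$. So all the $u_j$ are available at a single vertex of $X$, whence $k\leq\dim X$.

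\p
Conversely, pairwise transverse hyperplanes have distinct and pairwise adjacent $H$-orbits. Finally, $H$ acts specially on $X$, so Theorem~\ref{thm:GenPrecise} applies to it.
\end{proof}

\subsection{Collapsing an orbit of hyperplanes}

\noindent
Our induction leaves the class of special actions, since it creates finite vertex-stabilisers. It takes place in the following class, where faithfulness is not required. The last condition is a variant of the finite stature of \cite{HuW}.

\begin{definition}
An action on a CAT(0) cube complex is \emph{admissible} if:
\begin{itemize}
\item it is proper and cocompact;
\item no hyperplane is inverted, or transverse to one of its translates;
\item there is a constant $b$ such that the paths parallel to any given path fall into at most $b$ orbits.
\end{itemize}
\end{definition}

\noindent
Observe that the stabiliser of a cube then fixes it pointwise.

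\begin{prop}\label{prop:Step}
Let $G\curvearrowright X$ be admissible. Fix an orbit of hyperplanes $\mathcal V$, a finite-index subgroup $G_0\leq G$, and $n\geq1$. There exist a normal subgroup $N$ of $G$ contained in $G_0$, an admissible action of $G/N$ on a CAT(0) cube complex $\overline X$, and an equivariant cubical map $X\to\overline X$ such that:
\begin{itemize}
\item the map collapses the edges dual to $\mathcal V$ and identifies $(\Delta X\setminus\mathcal V)/N$ with $\Delta\overline X$;
\item $\Delta X\setminus\mathcal V\to\Delta\overline X$ has the $n$-lifting property.
\end{itemize}
\end{prop}

\begin{proof}
Call an edge \emph{vertical} if it is dual to $\mathcal V$, and \emph{horizontal} otherwise. Collapsing the vertical edges gives a CAT(0) cube complex $X'$ with crossing graph $\Delta X\setminus\mathcal V$; this is the restriction quotient of \cite{CS}. The preimage $T_v$ of a vertex $v\in X'$ is convex and crossed only by hyperplanes of $\mathcal V$. So it is a tree, on which $\stab(v)$ acts properly and cocompactly.

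\p
For an oriented edge $e$ of $X'$ starting at $v$, let $T_e$ be the intersection of $T_v$ with the carrier of the corresponding hyperplane of $X$. It is a non-empty subtree, on which $\stab(e)$ acts cocompactly. Crossing the hyperplane defines an isomorphism $\tau_e:T_e\to T_{e^{-1}}$. If two edges $e,f$ starting at $v$ span a square, then $T_e\cap T_f\neq\emptyset$ by the Helly property.

\begin{claim}\label{claim:Stature}
For each vertex $v\in X'$, the infinite pointwise stabilisers of connected subgraphs of $X'$ containing $v$ form finitely many conjugacy classes in $\stab(v)$.
\end{claim}

\noindent
Let $S$ be such a subgraph, with pointwise stabiliser $G_S$. As an infinite subgroup of a virtually free group, $G_S$ contains an element of infinite order. This element has an axis in $T_w$ for each vertex $w\in S$. For each edge $e$ of $S$, it preserves $T_e$, so $\tau_e$ is defined on one axis and sends it to the other. Fix a vertex $x$ on the axis in $T_v$.

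\p
Let $S'\subset S$ be a finite connected subgraph containing $v$, and let $q$ be a path from $v$ with image $S'$. The vertices of $T_v$ from which $q$ has a horizontal lift span a $G_{S'}$-invariant subtree containing $x$. These lifts are pairwise parallel, and an element of $G$ sending one to another lies in $G_{S'}$. Hence $G_{S'}$ has at most $b$ orbits of vertices in this subtree, and so it is generated by elements moving $x$ a distance at most $2b$. Given $x$, this leaves finitely many possibilities for $G_{S'}$. Therefore $G_S$, the intersection of the directed family of the $G_{S'}$, is one of them. Since $T_v$ has finitely many $\stab(v)$-orbits of vertices, the claim follows.

\p
\textbf{Finite quotients of the trees.}
Let $\mathcal T$ be the universal cover of the one-skeleton of $X'$. Let $\widetilde G$ be the group of pairs $(g,\tilde g)$, where $g\in G$ and $\tilde g$ is a lift of $g$ to $\mathcal T$. The pointwise stabiliser of a subtree of $\mathcal T$ projects isomorphically onto the pointwise stabiliser of its image in $X'$. By Claim~\ref{claim:Stature}, Theorem~\ref{thm:HuW} applies to $\widetilde G$.

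\p
A finite-index normal subgroup of $\widetilde G$ induces finite-index subgroups $K_v\leq\stab(v)$. They satisfy $gK_vg^{-1}=K_{gv}$, and $K_v\cap\stab(e)=K_w\cap\stab(e)$ for each edge $e$ from $v$ to $w$. We can choose it so that $K_v\leq G_0$ and:
\begin{itemize}
\item[(a)] no non-trivial element of $K_v$ moves a vertex of $T_v$ a distance at most $2$;
\item[(b)] if $e$ starts at $v$, if $k\in K_v$ and if $kT_e\cap T_e\neq\emptyset$, then $ke=e$.
\end{itemize}
Indeed, (a) excludes finitely many conjugacy classes, and $\widetilde G$ is residually finite. For each of the finitely many orbits of edges, (b) excludes finitely many non-trivial double cosets of $\stab(e)$, and edge-stabilisers are separable in $\widetilde G$.

\p
By (a), $\Theta_v=T_v/K_v$ is a finite simplicial graph. By (b), $T_e$ is a component of the preimage of a subgraph of $\Theta_v$, and $\tau_e$ descends to an isomorphism from this subgraph to a subgraph of $\Theta_w$. Let $\Xi$ be a finite complete graph with at least as many vertices as each $\Theta_v$, and let $c$ be its number of edges. Apply Theorem~\ref{thm:Otto} to $\Xi$ with
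$$m=(c+2)^{2nd},\qquad\text{where } d=\dim X.$$
Embed $\Theta_v$ in $\Xi$, and let $\widehat\Theta_v=T_v/L_v$ be a component of its preimage in $\widehat\Xi$, where $L_v\leq K_v$ has finite index.

\p
Every isomorphism between two subgraphs of $\Xi$ extends to an automorphism of $\Xi$. So Theorem~\ref{thm:Otto}(i) implies that $L_v$ does not depend on the embedding, that $gL_vg^{-1}=L_{gv}$, and that $L_v\cap\stab(e)=L_w\cap\stab(e)$ for each edge $e$ from $v$ to $w$. The image $\widehat T_e$ of $T_e$ in $\widehat\Theta_v$ is a sheet.

\begin{claim}\label{claim:Unique}
Let $e_1,\dots,e_k$ and $e'_1,\dots,e'_k$ be edges starting at $v$, with $e'_j\in L_ve_j$ for all $j$. If $\bigcap T_{e_j}$ and $\bigcap T_{e'_j}$ are non-empty, then some $l\in L_v$ satisfies $le_j=e'_j$ for all $j$.
\end{claim}

\noindent
Take vertices $y$ and $y'$ in the two intersections. Their images are joined by a path in the sheet $\bigcap\widehat T_{e_j}$. By (b), the lift of this path starting at $y$ stays in each $T_{e_j}$. It ends at $l^{-1}y'$ for some $l\in L_v$. So $y'\in lT_{e_j}\cap T_{e'_j}$, and (b) gives $le_j=e'_j$.

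\p
\textbf{The complex $\overline X$.}
The vertices of a simplex of $\link(v)$ lie in distinct $G$-orbits, and their subtrees have a common vertex. By Claim~\ref{claim:Unique}, $\link(v)/L_v$ is therefore simplicial. Consider pairwise adjacent vertices in this quotient. Their sheets pairwise intersect, so they have a common vertex. Lift it to $y\in T_v$, and choose representatives $e_j$ with $y\in T_{e_j}$. By Claim~\ref{claim:Unique} applied to pairs, the $e_j$ are pairwise adjacent, so they span a simplex. Thus $\link(v)/L_v$ is flag.

\p
Let $N\leq G_0$ be generated by the $L_v$. By Lemma~\ref{lem:Fill}, $\overline X=X'/N$ is a CAT(0) cube complex and $N\cap\stab(v)=L_v$. So $G/N$ acts properly and cocompactly on $\overline X$. A square of $\overline X$ can be lifted through any given lift of one of its edges, so $\Delta\overline X=\Delta X'/N$. No hyperplane of $\overline X$ is inverted or transverse to a translate, since this is true in $X'$.

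\p
\textbf{Domains.}
The group $N$ acts freely on $X$. Set $\widehat X=X/N$. The fibres of $\widehat X\to\overline X$ over the vertices are the graphs $\widehat\Theta_v$. From now on, $v$, $e$, $p$, $q$ denote vertices, edges and paths of $\overline X$, and a \emph{cell} is a vertex or an edge of a fibre.

\p
Each oriented edge $e$ gives an isomorphism $\tau_e:\widehat T_e\to\widehat T_{e^{-1}}$. It covers an isomorphism between subgraphs of $\Xi$, so it sends sheets to sheets. For a path $p$, let $\tau_p$ be the composition of these partial maps, and let $D(p)$ be its domain; for a trivial path this is the whole fibre. Then $D(p)$ is either empty or a sheet. Its vertices are the origins of the horizontal lifts of $p$ to $\widehat X$, and its edges span rectangles with these lifts. Call $p$ \emph{liftable} if $D(p)\neq\emptyset$. Notice that
\begin{equation}\label{eq:Cap}
D(pp^{-1}q)=D(p)\cap D(q)
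\end{equation}
when $p$ and $q$ have the same origin.

\begin{claim}\label{claim:Leaf}
For each cell $y$ over $v$, there is a convex subcomplex $B_y\subset\overline X$ containing $v$ such that a path $p$ from $v$ satisfies $y\subset D(p)$ if and only if $p\subset B_y$. In that case $B_{\tau_p(y)}=B_y$, and $\tau_p(y)=y$ if $p$ is closed.
\end{claim}

\noindent
If $y$ is a vertex, consider its component in the union of the cubes of $\widehat X$ with no vertical edge. If $y$ is an edge, consider the hyperplane of $\widehat X$ dual to it. In both cases we get a connected cube complex mapping to $\overline X$. This map is injective on links by (b), and has full image on links by Claim~\ref{claim:Unique}. So it is a local isometry, hence an embedding with convex image. Let $B_y$ be this image. Observe that rectangles in $B_y$ lift horizontally.

\begin{claim}\label{claim:Rect}
Suppose that $p$ and $q$ span a rectangle. Then at least one of them is liftable, and if both are, then $D(p)\cap D(q)\neq\emptyset$. A path parallel to a liftable path is liftable.
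\end{claim}

\noindent
We first prove the assertion about intersections, by induction on the sum of the lengths. It is clear if one path is trivial, and it holds for two edges because squares lift. So assume, by symmetry, that $p=ep'$ with $p'$ non-trivial. Let $q'$ be the parallel of $q$ starting at the end of $e$. By induction, some $B_y$ contains $e$ and $q$, hence $q'$. So $D(e^{-1})$ meets $D(q')$. By induction again, $D(p')$ meets $D(q')$. Finally, $D(e^{-1})$ meets $D(p')$ because $p$ is liftable. By the Helly property, some $B_y$ contains $e$, $p'$ and $q'$. It then contains $p$ and $q$, as required.

\p
Edges are liftable, so taking $q$ to be an edge and iterating shows that liftability passes to parallel paths.

\p
Now suppose that neither $p$ nor $q$ is liftable. After replacing them with their shortest non-liftable initial subpaths, we can write $p=p_1p_2$ and $q=q_1q_2$ with all four pieces liftable. The rectangle is cut into four rectangles around a central vertex. The four paths leaving this vertex are parallel to $p_1^{-1},q_1^{-1},p_2,q_2$, so they are liftable, and cyclically consecutive ones have intersecting domains. By Theorem~\ref{thm:Otto}(iii), two opposite domains meet. So a parallel of $p$ or of $q$ is liftable, a contradiction.

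\begin{claim}
The action of $G/N$ on $\overline X$ is admissible.
\end{claim}

\noindent
Given a path $p$, we shall find a path $\hat p$ in $\widehat X$ which projects onto $p$, and such that every rectangle with side $p$ is the projection of a rectangle with side $\hat p$. This suffices. Indeed, lift $\hat p$ to $X$. Every parallel of $p$ is then the projection of a parallel of this lift, so the parallels of $p$ fall into at most $b$ orbits.

\p
If $p$ is liftable, any horizontal lift $\hat p$ works. Suppose that $q$ spans a rectangle with $p$, and let $f$ be its first edge. The sheet $D(p)$ is connected and meets $D(f)$. So we can slide $\hat p$ vertically until its origin lies in $D(f)$, and then across $f$. This gives a horizontal lift of the next parallel of $p$, and we iterate.

\p
Suppose that $p$ is not liftable. For a path $q$ spanning a rectangle with $p$, let $q_i$ be its parallel starting at the $i$th vertex of $p$. All the $q_i$ are liftable by Claim~\ref{claim:Rect}. By \eqref{eq:Cap} and the finiteness of the fibres, there is such a path $q^*$ with $D(q^*_i)\subset D(q_i)$ for all $q$ and all $i$. Apply the previous case to $q^*$. It gives a path $\hat p$ projecting onto $p$ which spans a rectangle with a horizontal lift of $q^*$. The cells of $\hat p$ over the $i$th vertex of $p$ lie in $D(q_i^*)$, hence in $D(q_i)$. By Claim~\ref{claim:Leaf}, $\hat p$ spans a rectangle with a horizontal lift of every $q$. This proves the claim.

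\p
\textbf{The lifting property.}
Fix at most $n$ hyperplanes of $\overline X$. Choose an edge dual to each, and let $\overline U$ be the convex hull of their endpoints. For each vertex $v\in\overline U$, let $\mathcal F_v$ be the set of non-empty domains $D(p)$, where $p$ is a path in $\overline U$ starting at $v$. It contains the whole fibre, and by \eqref{eq:Cap} it is closed under non-empty intersections. If $e\subset\overline U$ goes from $v$ to $w$, then $\tau_e$ maps the members of $\mathcal F_v$ contained in $D(e)$ bijectively to the members of $\mathcal F_w$ contained in $D(e^{-1})$.

\begin{claim}\label{claim:Count}
$\mathcal F_v$ has at most $m$ elements.
\end{claim}

\noindent
For a hyperplane $J$ crossing $\overline U$, let $D_J$ be the union of the cells $y$ over $v$ such that $J$ crosses $B_y$. By convexity of $B_y$, the domain $D(p)$ is the intersection of the $D_J$ over the hyperplanes crossed by $p$. Moreover, $D_{J'}\subset D_J$ whenever $J$ separates $v$ from $J'$. In particular, $D_J$ is the domain of a shortest path from $v$ crossing $J$, so it is empty or a sheet.

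\p
Each such $J$ separates $v$ from one of the at most $2n$ chosen endpoints. By Dilworth's theorem, the hyperplanes separating two vertices form at most $d$ nested families. So the $D_J$ form at most $2nd$ chains under inclusion. A chain contains at most $c+1$ distinct sheets, because distinct nested sheets have distinct nested connected images in $\Xi$. An intersection is determined by choosing at most one member in each chain, so there are at most $(c+2)^{2nd}$ non-empty ones.

\begin{claim}\label{claim:Forest}
Let $\mathcal F$ be a set of at most $m$ sheets of a fibre, closed under non-empty intersections. Suppose that each $S\in\mathcal F$ has a spanning tree $t(S)$, with $t(S')\subset t(S)$ whenever $S'\subset S$. Then the union of these trees is a forest.
\end{claim}

\noindent
Otherwise, choose a closed path $\gamma_1\cdots\gamma_\ell$ which is homotopically non-trivial in the union, with $\gamma_j\subset t(S_j)$ and $\ell$ minimal. Then $\ell\geq2$. The $S_j$ are pairwise distinct: if $S_j=S_k$, a path in $t(S_j)$ cuts our closed path into two with fewer pieces, one of which is non-trivial. So $\ell\leq m$.

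\p
There are an index $j$ and a vertex $z\in S_{j-1}\cap S_j\cap S_{j+1}$. This is clear if $\ell=2$, and follows from Theorem~\ref{thm:Otto}(iii) otherwise. Join the origin of $\gamma_j$ to $z$ in $t(S_{j-1}\cap S_j)$, and $z$ to the end of $\gamma_j$ in $t(S_j\cap S_{j+1})$. The concatenation is homotopic to $\gamma_j$ in the tree $t(S_j)$, and its two halves can be absorbed into $\gamma_{j-1}$ and $\gamma_{j+1}$. This contradicts the minimality of $\ell$.

\p
We now choose spanning trees $t(S)$ for all the members of all the $\mathcal F_v$, compatibly with inclusions and with the maps $\tau_e$, $e\subset\overline U$. Say that two members are equivalent if some $\tau_p$, with $p\subset\overline U$, maps one isomorphically onto the other. By Claim~\ref{claim:Leaf}, this isomorphism does not depend on $p$. We argue by induction on the number of cells. Choose a representative $S\in\mathcal F_v$ of an equivalence class. By Claims~\ref{claim:Count} and~\ref{claim:Forest}, the trees already chosen for the members of $\mathcal F_v$ properly contained in $S$ form a forest. Extend it to a spanning tree $t(S)$, and transport $t(S)$ to the rest of the class. The maps $\tau_p$ respect the trees chosen earlier, so both compatibilities are preserved.

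\p
Let $U\subset\widehat X$ consist of the spanning trees of the whole fibres over the vertices of $\overline U$, of all the horizontal edges over $\overline U$, and of all the squares whose boundaries lie in this graph. It has the following properties.
\begin{itemize}
\item Its fibres over vertices are trees.
\item Any two horizontal edges over an edge $e\subset\overline U$ are joined by a strip of squares in $U$, because $\tau_e$ maps the spanning tree $t(D(e))$ onto $t(D(e^{-1}))$.
\item Every square of $\overline U$ lifts to $U$.
\end{itemize}
By the first two, a path in $U$ is determined up to homotopy by its endpoints and its projection, and backtracks in the projection can be removed. By the third, the same goes for flipping squares. Since $\overline U$ is simply connected, so is $U$. Hence $U$ lifts to $X$.

\p
Let $J$ be one of our hyperplanes. The edges of $\overline U$ dual to $J$ are parallel inside $\overline U$, so the edges of $U$ above them are parallel inside $U$. Their lifts are therefore dual to a single hyperplane $s(J)$ of $X$, which projects to $J$. If two of our hyperplanes are transverse, they cross in a square of $\overline U$, and this square lifts. So their images under $s$ are transverse. This proves the $n$-lifting property, and the proposition.
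\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Embed $G$ in $\Gamma\mathcal G$ by Theorem~\ref{thm:GenPrecise}; now $\Gamma$ is finite. Let $R_u$ be the kernel of the action of $G_u$ on the finite set $\Omega$ of Section~\ref{section:Warm}. It is a normal subgroup of finite index in $G_u$, and $xR_ux^{-1}\leq G$ whenever $u$ is available at $x$. Let $N_0$ be the normal subgroup of $G$ generated by these subgroups $xR_ux^{-1}$.

\p
\textbf{Making the vertex-groups finite.}
Let $W$ be the graph product over $\Gamma$ of the finite, possibly trivial, groups $W_u=G_u/R_u$. Let $\pi:\Gamma\mathcal G\to W$ be the quotient map. Choose set-theoretic sections $W_u\to G_u$ sending $1$ to $1$, and apply them to each syllable of a graphically reduced word. Since such words are unique up to shuffling \cite{Green}, this defines a section $\sigma:W\to\Gamma\mathcal G$ of $\pi$.

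\p
For every $\Lambda\subset\Gamma$, the map $\sigma$ sends each left coset of $\langle\Lambda\rangle$ into a left coset of $\langle\Lambda\rangle$. Indeed, a reduced word for the shortest element of the coset, followed by a reduced word in $\langle\Lambda\rangle$, is reduced. Set $\rho=\sigma\circ\pi$.

\begin{claim}\label{claim:Fold}
$\rho(x)\in N_0x$ for every $x\in X$.
\end{claim}

\noindent
This holds for $x=1$. Suppose that $\rho(x)=ax$ with $a\in N_0$, and that $y\in xG_u\subset X$. Then $\rho(y)$ lies in $\rho(x)G_u=ayG_u$, and has the same image as $ay$ under $\pi$. So $\rho(y)\in ayR_u\subset N_0y$. The claim follows because $X$ is connected.

\p
Consequently, two vertices of $X$ have the same image under $\pi$ exactly when they lie in the same $N_0$-orbit, and $\pi(G)=G/N_0$. The hyperplane $J(\rho(x),u)$ lies in the $N_0$-orbit of $J(x,u)$, and depends only on the pair
\begin{equation}\label{eq:Pair}
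\big(u,\ \pi(x)\langle\st(u)\rangle\big).
\end{equation}
So these pairs classify the $N_0$-orbits of hyperplanes of $X$. Moreover, $J(x,u)\mapsto J(\rho(x),u)$ preserves transversality, since a transverse pair can be written with the same $x$. It therefore defines a section of the morphism $\Delta X\to\Delta X/N_0$, which thus has the $n$-lifting property.

\p
\textbf{An admissible action.}
Proposition~\ref{prop:Step} forgets the hyperplanes that it collapses, so we first give each hyperplane a copy which will never be collapsed. Let $\Gamma^+$ have two adjacent vertices $u,u^*$ for each $u\in V(\Gamma)$, both joined to $v$ and $v^*$ whenever $u$ is adjacent to $v$. Then $W$ is the graph product over $\Gamma^+$ in which the starred vertices carry the trivial group.

\p
Let $\Sigma$ be its Davis complex. Its vertices are the pairs $(w\langle\Lambda\rangle,\Lambda)$, where $w\in W$ and $\Lambda$ is a possibly empty complete subgraph of $\Gamma^+$. An \emph{ascending} edge adds one vertex to $\Lambda$, called its \emph{direction}; its reverse is \emph{descending}. This is a locally finite CAT(0) cube complex on which $W$ acts properly \cite{Davis}, and trivial vertex-groups make no difference to the proof. The hyperplanes of direction $u^*$ correspond to the left cosets of $\langle\st(u)\rangle$ in $W$.

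\p
Say that $u^*$ is available when $u$ is. Let $Z\subset\Sigma$ be the full subcomplex on the vertices $(\pi(x)\langle\Lambda\rangle,\Lambda)$, where $x\in X$ and all the vertices of $\Lambda$ are available at $x$. It is connected, and $G/N_0$ acts on it cocompactly. Availability at $x$ depends only on $\pi(x)$, by Claim~\ref{claim:Fold}, and a direction adjacent to all of $\Lambda$ is available either everywhere or nowhere on $x\langle\Lambda\rangle$. So, at such a vertex, $Z$ contains all the descending edges, and exactly those ascending edges whose direction is available at $x$. It also contains every square spanned by two of these edges. Hence $Z$ is convex.

\p
The hyperplanes of $Z$ with starred direction correspond to the pairs \eqref{eq:Pair}. Two of them are transverse exactly when their directions are adjacent and they can be written with the same $x$. So they span a subgraph $\Delta^*\subset\Delta Z$ which is equivariantly isomorphic to $\Delta X/N_0$.

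\p
Let $G_0$ be the kernel of $G\to\prod_uW_u$. It has finite index and contains $N_0$.

\begin{claim}
The action of $G/N_0$ on $Z$ is admissible.
\end{claim}

\noindent
The action preserves ascending edges and directions, and transverse hyperplanes have distinct directions. So no hyperplane is inverted or transverse to a translate. Label an edge ascending from $(w\langle\Lambda\rangle,\Lambda)$ by its direction, together with the projection of $w$ to the vertex-group of that direction. Opposite edges of a square have the same label, distinct edges at a vertex have distinct labels, and $G_0/N_0$ preserves labels. So two parallel paths whose origins lie in the same $G_0$-orbit lie in the same $G_0$-orbit. There are finitely many such orbits of vertices, which proves the claim.

\p
\textbf{Conclusion.}
Apply Proposition~\ref{prop:Step} successively to the finitely many orbits of hyperplanes of $Z$ with unstarred direction. At each step, take the image of $G_0$ as the prescribed finite-index subgroup. We end with a normal subgroup $H$ of $G$, with $N_0\leq H\leq G_0$, and a proper action of $G/H$ on a cube complex whose crossing graph is $\Delta^*/H$.

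\p
The vertices of $Z$ with $\Lambda\subset\Gamma$ span a connected invariant subcomplex, all of whose edges have been collapsed. So $G/H$ fixes a vertex, and is finite. The $n$-lifting property is preserved by restricting to the starred hyperplanes and by composition. Therefore it holds for
$$\Delta X\longrightarrow\Delta X/N_0=\Delta^*\longrightarrow\Delta^*/H=\Delta X/H.$$

\noindent
It remains to identify the vertex-groups. An element of $H$ stabilising $J(x,u)$ has the form $xgzx^{-1}$, with $g\in G_u$ and $z\in\langle\link(u)\rangle$. Since $H\leq G_0$, we have $g\in R_u$. Conversely, $xR_ux^{-1}\leq N_0\leq H$. So the stabiliser of the clique $xG_u$ in $H$ is $xR_ux^{-1}$, and it maps isomorphically onto the permutation group that $H$ induces on the sectors of $J(x,u)$. The proof is completed by applying Theorem~\ref{thm:GenPrecise} to the special action of $H$ on $X$.
\end{proof}

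\section{Applications and examples}

\subsection{Right-angled Artin and Coxeter groups}

\noindent
A compact virtually special cube complex has a finite special cover with no self-osculation of any kind \cite[Proposition 3.10]{HW08}. The fundamental group of this cover acts specially on the one-skeleton of the universal cover.

\begin{proof}[Proof of Corollary~\ref{cor:RAAG}]
Pass to such a cover, and then to the cover given by Theorem~\ref{thm:Dim}. It is special, and its crossing graph has clique number $d$. By \cite{HW08}, it admits a local isometry to the Salvetti complex of this graph, which has dimension $d$.
\end{proof}

\begin{lemma}\label{lem:Squares}
If the vertex-links of a CAT(0) cube complex contain no induced square, then neither does its crossing graph.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose an induced square $J_1,K_1,J_2,K_2$ minimising the distance between the carriers of $J_1,J_2$ plus the distance between the carriers of $K_1,K_2$. If the first two carriers are disjoint, some hyperplane separates them. It is transverse to $K_1$ and $K_2$ but not to $J_1$, so it can replace $J_2$, contradicting minimality. The same applies to $K_1,K_2$. Hence the four carriers pairwise intersect, and they have a common vertex. Its link contains an induced square.
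\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RACG}]
Let $G$ act geometrically on a CAT(0) cube complex $X$ whose links contain no induced square. Then $G$ is hyperbolic \cite[Section 4.2]{Gromov}. By Agol's theorem \cite[Theorem 1.1]{Agol}, we may assume, after passing to finite index, that the action is special. Apply Theorem~\ref{thm:Main} with $n=4$. By Lemma~\ref{lem:Squares}, $\Psi$ contains no induced square. Every hyperplane delimits two sectors, so the vertex-groups have order two. Thus $\Psi\mathcal H$ is a right-angled Coxeter group, and it is hyperbolic by Moussong's criterion \cite{Moussong}. The subgroup $H$ is a virtual retract, and it is quasiconvex because it acts cocompactly on a convex subgraph of the Cayley graph.

\p
Conversely, a quasiconvex subgroup of a hyperbolic right-angled Coxeter group acts cocompactly on a convex subcomplex of the cube completion of the Cayley graph \cite[Theorem H]{Haglund}. The links of this subcomplex are full subcomplexes of the flag complex of the defining graph, which contains no induced square by \cite{Moussong}.
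\end{proof}

\subsection{Examples}\label{section:Examples}

\begin{ex}\label{ex:Stair}
\emph{The subgroup $H$ has to depend on $n$.} Let $Y_0$ be the square complex with vertices $a_k,b_k$ and squares $(a_{k-1},a_k,a_{k+1},b_k)$, for $k\in\mathbb Z/5\mathbb Z$. Label by $k$ the hyperplane dual to $a_{k-1}a_k$. The crossing graph of $Y_0$ is a pentagon. The link of $b_k$ is the edge $k,k+1$, and the link of $a_k$ is the induced path $k-1,k,k+1,k+2$. So $G=\pi_1(Y_0)\simeq\mathbb Z$ acts specially on the universal cover $X$. Here $\Delta X$ is a line, whereas $\Delta X/H$ is a cycle for every finite-index subgroup $H$.
\end{ex}

\begin{ex}
\emph{Theorem~\ref{thm:Main} fails with infinitely many orbits of hyperplanes.} Take copies of $Y_0$ indexed by $s\in\mathbb N$, and glue them along all their vertices and along their edges labelled $0$. The resulting complex $Y$ has ten vertices. Its hyperplanes are $0$ and the $(k,s)$ with $k\neq0$, and its crossing graph is a bouquet of pentagons. Each link is an induced subgraph of this bouquet which omits one of the five labels, so it is a forest. Thus $G=\pi_1(Y)$ acts specially on the universal cover $X$, with ten orbits of vertices.

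\p
The graph $\Delta X$ is a forest. Indeed, $X$ is obtained from the union of its geometric hyperplanes, which is a graph, by attaching cones over the links. Attaching cones over forests kills no loop, and $X$ is simply connected. So this union is a forest, and hence so is $\Delta X$.

\p
Let $H\leq G$ have finite index, and fix a hyperplane of $X$ labelled $0$. For each $s$, it is the origin of a path in $\Delta X$ with labels $0,(1,s),\dots,(4,s),0$. Two of these paths end in the same $H$-orbit. Together they project to a closed path of length $10$ in $\Delta X/H$, which passes exactly once through some edge. So $\Delta X/H$ contains a cycle of length at most $10$, and the $10$-lifting property fails.
\end{ex}

\p
Theorem~\ref{thm:Main} creates no new induced squares, but it cannot remove those already present in $X$, and a hyperbolic CAT(0) cube complex may contain some. By Corollary~\ref{cor:RACG}, the problem of virtually embedding every cubulated hyperbolic group as a quasiconvex subgroup of a hyperbolic right-angled Coxeter group is equivalent to the following question, which we leave open.

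\begin{question}\label{question}
Does every cubulated hyperbolic group virtually act geometrically on a CAT(0) cube complex whose vertex-links contain no induced square?
\end{question}

\end{document}
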